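# Kernels for matroid intersection: an exponential lower bound and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Ward showed that finding a common independent set of size $k$ in $d$ matroids has a kernel with $2^{O(dk\log d)}$ elements. Huang, Kakimura, Kobayashi and Terao left open whether a polynomial kernel exists for fixed $d$. We show that it does not: for every $d\ge3$, kernels in the oracle model need $2^{\Omega(dk)}$ elements, unconditionally. For explicitly given binary, ternary and partition matroids, we exclude every polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

We also locate the obstruction. Let one matroid be arbitrary, and let the others come from a minor-closed class that excludes a uniform matroid. Then a polynomial kernel exists if and only if there is no finite field all of whose matroids lie in the class. The kernel adapts the uniform-set recursion that Bentert, Fomin, Golovach and Morelle devised for fault-tolerant bases.

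## 1. Introduction

An instance of **$d$-Matroid Intersection** consists of matroids $M_1,\dots,M_d$ on an $n$-element set $E$ and an integer $k\ge1$. A *solution* is a common independent set of size $k$. The weighted problem asks for a common independent set of size at most $k$ that maximizes a given weight $w\colon E\to\mathbb R_{\ge0}$. Throughout, $d$ is fixed.

Unless stated otherwise, matroids are given by independence oracles. As in [2, 3], a *kernel* is then a set $W\subseteq E$, computed in polynomial time, such that restricting to $W$ preserves solvability or the optimum. A randomized kernel must do so with probability at least $2/3$.

### Previous results

- Huang and Ward [2] gave a kernel with $O(d^{(k-1)d})$ elements for arbitrary matroids.
- For matroids represented over one common field, the representative sets of Lovász and Marx [4] give $O(k^d)$ elements.
- Huang, Kakimura, Kobayashi and Terao [3] gave randomized polynomial kernels when one matroid is arbitrary and the others are special. The others may be transversal, or may have polynomially many parallel classes in each flat of rank at most $k$, as partition, graphic and cographic matroids do. When the others are laminar, they obtained $k^{O(d\log k)}$ elements. They state as open whether the general problem has a polynomial kernel for fixed $d$.
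- The best lower bound we know of is polynomial. Dell and Marx [5] exclude size $O(k^{d-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
- Doron-Arad, Kulik and Shachnai [6] proved a $2^{\Omega(k\log k)}$ query lower bound for solving the problem. This is compatible with a polynomial kernel followed by brute force.

### New results

**Theorem 1 (exponential lower bound).** Fix $d\ge3$ and a prime $p$, and let $g=\lfloor(d-1)/2\rfloor$. For an integer $L\ge1$, put $D=96pL$ and $k=5D+1$. There is a family of unweighted instances with parameter $k$, on a common ground set of size $n\le2^{gk}$, with the following property.

Suppose a randomized algorithm always makes at most $D!/4$ queries and outputs a set $W$ of at most $2^{gL}/4$ elements. Then on some solvable instance of the family, $W$ contains a solution with probability at most $1/2$.

For $d=3$, the matroids $M_2$ and $M_3$ are the same in all instances, $M_2$ is representable over $\mathbb F_p$, and $M_3$ is a partition matroid.

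The bound $D!=2^{\Theta(k\log k)}$ eventually exceeds every polynomial in $n$. Hence kernels, even randomized ones, need $2^{\Omega(dk)}$ elements. Together with [2], **the optimal kernel size is $2^{\Theta(k)}$ for every fixed $d\ge3$.**

**Theorem 2 (dichotomy).** Let $d\ge3$, and let $\mathcal C$ be a minor-closed class of matroids that does not contain all uniform matroids. Consider instances with $M_1$ arbitrary and $M_2,\dots,M_d\in\mathcal C$.

1. If $\mathcal C$ contains all $\mathbb F_q$-representable matroids for some prime power $q$, then kernels need $2^{\Omega(k)}$ elements.
2. Otherwise, the weighted problem has a deterministic kernel with $k^{O(1)}$ elements.

For example, every proper minor-closed class of binary matroids gives a polynomial kernel, while the class of all binary matroids does not.

The next theorem allows the output to be an instance of any problem.

**Theorem 3 (explicit matrices).** Let $p\ne q$ be primes. Let $M_1$ be given by a matrix over $\mathbb F_p$, let $M_2$ be given by a matrix over $\mathbb F_q$, and let $M_3$ be an explicit partition matroid. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time algorithm maps such instances to equivalent instances of a fixed language with $k^{O(1)}$ bits.

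So the common field in the known kernel for linear matroids cannot be dropped. Finally, we improve the quasi-polynomial bound of [3] for laminar matroids, which Theorem 2 does not cover.

**Theorem 4 (laminar matroids).** If $M_1$ is arbitrary and $M_2,\dots,M_d$ are explicitly given laminar matroids, then the weighted problem has a randomized kernel with at most $3k^{2d}$ elements.

### Method

Bentert et al. [1] build a bounded core for fault-tolerant bases from the following alternative. Either a flat contains a large set in general position, which supplies a replacement for any of its elements, or it is covered by few flats of lower rank, and one recurses. They also observe that $f+1$ successively removed bases survive any $f$ faults.

We treat the elements blocked by $M_2,\dots,M_d$ as *faults in $M_1$*. General position in $M_2,\dots,M_d$ bounds the number of faults, and layers of bases in $M_1$ absorb them. By a theorem of Geelen and Nelson [7], this recursion can be given constant depth in the setting of Theorem 2 unless large projective geometries are present. The lower bounds use separate constructions to show that this obstruction is real.

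**Conventions.** We write $r_i$ and $\mathrm{cl}_i$ for rank and closure in $M_i$. Our partition matroids have capacity one in each class, so they are representable over every field.

## 2. Polynomial kernels from uniform sets

Let $a,c$ be positive integers. Call a matroid *$(a,c)$-thin* if every set of rank $r\ge1$ can be covered by at most $r^c$ sets of rank at most $a$.

**Proposition 5.** Fix $a,c,d$. If $M_1$ is arbitrary and $M_2,\dots,M_d$ are $(a,c)$-thin, then the weighted problem has a deterministic kernel with $O(k^{2+2ac(a+1)(d-1)})$ elements.

For $a=1$, a randomized polynomial kernel already follows from [3].

### Uniform sets

Slightly adapting [1], call a set *$h$-uniform* if all its subsets of size at most $h$ are independent. Two facts follow directly from the definition.

- **(U1)** A subset of an $h$-uniform set that has rank less than $h$ has fewer than $h$ elements.
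- **(U2)** If $Z$ is $h$-uniform and $Z+e$ is not, then $e\in\mathrm{cl}(S)$ for some $S\subseteq Z$ with $|S|\le h-1$.

**Lemma 6.** Let $Y$ be a set of rank at most $r$ in an $(a,c)$-thin matroid. In polynomial time we can cover $Y$ by at most $(ar^c+1)^a$ subsets of rank at most $a$.

*Proof.* Greedily choose a maximal $(a+1)$-uniform set $U\subseteq Y$. Thinness and (U1) give $|U|\le ar^c$. By (U2), the sets $Y\cap\mathrm{cl}(S)$ with $S\subseteq U$ and $|S|\le a$ cover $Y$. ∎

### Proof of Proposition 5

Delete every element that is a loop in some $M_i$.

A *forbidden tuple* is a tuple $(F_1,\dots,F_d)$ in which $F_i$ is a flat of $M_i$ of rank at most $k-1$. An element is *free* if it lies in no $F_i$. Say that $W\subseteq A$ *represents* $A$ if, for every forbidden tuple and every free $e\in A$, there is a free $e'\in W$ with $w(e')\ge w(e)$.

A set $W$ that represents $E$ preserves the optimum. Indeed, let $B$ be feasible and $e\in B\setminus W$. Taking $F_i=\mathrm{cl}_i(B-e)$ gives $e'\in W$ such that $B-e+e'$ is feasible, of the same size, and at least as heavy. Repeat until $B\subseteq W$.

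**The procedure $\mathrm{Core}(A)$.** If $A$ is empty, return $\emptyset$. Otherwise, for $i\ge2$ let $h_i=r_i(A)\ge 1$. Call $i$ *low* if $h_i\le a$, and *high* otherwise. A subset of $A$ is *admissible* if it is $h_i$-uniform in $M_i$ for every low $i$ and independent in $M_i$ for every high $i$.

Put $f=(d-1)\max(k,a)$. Start with empty layers $Z_0,\dots,Z_f$, and let $Z$ always denote their union. Scan $A$ in order of non-increasing weight, and treat each element $e$ as follows.

1. If $Z+e$ is not admissible, *defer* $e$.
2. Otherwise, if some layer has $|Z_t|<k$ and $Z_t+e$ independent in $M_1$, add $e$ to one such layer.
3. Otherwise, *discard* $e$.

Throughout, $Z$ is admissible and $|Z|\le z:=(f+1)k$. After the scan, form the following *children* of $A$:

- for each low $i$, the sets $A\cap\mathrm{cl}_i(S)$ with $S\subseteq Z$ and $|S|\le h_i-1$;
- for each high $i$, the sets obtained by applying Lemma 6 in $M_i$ to $A\cap\mathrm{cl}_i(Z)$.

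Return the union of $Z$ and the sets $\mathrm{Core}(A')$ over all children $A'$.

**Size and time.** The potential $\sum_{i\ge2}\min(r_i(A),a+1)$ strictly decreases from $A$ to each child. So the recursion has depth at most $(d-1)(a+1)$. Each call has at most $\beta=(d-1)(az^c+1)^a$ children. The output therefore has at most $z(\beta+1)^{(d-1)(a+1)}$ elements. Since $z=O(k^2)$, this is the stated bound, and the running time is polynomial.

**Correctness.** We show by induction on the potential that $\mathrm{Core}(A)$ represents $A$. Fix a forbidden tuple and a free $e\in A$. If $e$ was added to a layer, there is nothing to prove.

If $e$ was deferred, it lies in a child. This follows from (U2) if admissibility failed for a low index, and from $e\in\mathrm{cl}_i(Z)$ if it failed for a high index $i$. Induction applies.

Suppose $e$ was discarded, and consider the layers at that moment. All their elements have weight at least $w(e)$.

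- For high $i$, the set $Z\cap F_i$ is independent in $M_i$, so it has fewer than $k$ elements.
- For low $i$, the set $Z\cap F_i$ has rank less than $h_i$, since otherwise it would span $A$ and force $e\in F_i$. By (U1), it has fewer than $a$ elements.

Thus at most $f$ elements of $Z$ lie in $F_2\cup\dots\cup F_d$, and some layer $Z_t$ contains none of them.

Because $e$ was discarded, either $Z_t$ is an $M_1$-independent set of size $k$, or $e\in\mathrm{cl}_1(Z_t)$. In both cases $Z_t\not\subseteq F_1$. Any element of $Z_t\setminus F_1$ is a free replacement for $e$. ∎

## 3. Tools for the lower bounds

### A matroid from a set system

The first lemma turns a set system with no large complete incidence pattern into a matroid. The rank can be taken linear in the dimensions of the excluded pattern, which is what makes Theorem 1 tight.

**Lemma 7.** Let $S_1,\dots,S_N$ be subsets of a finite set, and let $\tau(Y)=|\{j:Y\subseteq S_j\}|$. Let $\sigma,t,R$ be positive integers with $R\ge\sigma+2t$, and suppose that $\tau(Y)\le t$ whenever $|Y|\ge\sigma$. Call $Y$ *overfull* if
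$$|Y|\ge\sigma\quad\text{and}\quad|Y|+\tau(Y)>R.$$
Then the sets with no overfull subset are the independent sets of a matroid.

*Proof.* The minimal overfull sets are nonempty and form an antichain, so it suffices to check circuit elimination. Let $C\ne C'$ be minimal overfull sets, let $e\in K:=C\cap C'$, and let $U=(C\cup C')-e$. Then $|U|\ge|C|\ge\sigma$. We show that $U$ is overfull.

Suppose $|K|<\sigma$. Every overfull set has at least $R-t+1$ elements, so
$$|U|=|C|+|C'|-|K|-1\ge2(R-t+1)-\sigma>R.$$

Suppose $|K|\ge\sigma$. Since $K$ is a proper subset of $C$, we have $|K|+\tau(K)\le R$. Every $S_j$ that contains $C$ or $C'$ contains $K$. Inclusion–exclusion gives
$$\tau(U)\ge\tau(C\cup C')\ge\tau(C)+\tau(C')-\tau(K).$$
Hence $|U|+\tau(U)\ge2(R+1)-R-1>R$. ∎

### Sharing Boolean variables

Consider Boolean variables $x_1,\dots,x_D$. A *port* is an object $o$ labelled with a variable index $\lambda(o)\in[D]$. For a set $O$ of ports and $x\in\{0,1\}^D$, put
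$$\widehat O=O\times\{0,1\},\qquad H_O(x)=\{(o,x_{\lambda(o)}):o\in O\}.$$

Let $O_1,O_2$ be disjoint sets of ports, and let $P$ be a further set, partitioned into $b$ *blocks*. Let $G_i$ be a matroid on $\widehat O_i\cup P$ for $i=1,2$. Define three matroids on $\widehat O_1\cup\widehat O_2\cup P$:

- $M_1$ is the direct sum of $G_1$ and the partition matroid with classes $\{o\}\times\{0,1\}$ for $o\in O_2$.
- $M_2$ is the direct sum of $G_2$ and the partition matroid with classes $\{o\}\times\{0,1\}$ for $o\in O_1$.
- $M_3$ is a partition matroid. Each block is a class. For each variable, order its ports in $O_1\cup O_2$ cyclically as $o_1,\dots,o_m$, and make each pair $\{(o_i,1),(o_{i+1},0)\}$ a class.

Set $k=|O_1|+|O_2|+b$. This is also the number of classes of $M_3$.

**Lemma 8.** The solutions are exactly the sets $H_{O_1\cup O_2}(x)\cup Y$ such that $x\in\{0,1\}^D$, the set $Y$ consists of one element from each block, and $H_{O_i}(x)\cup Y$ is independent in $G_i$ for $i=1,2$.

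*Proof.* A common independent set has at most one element for each port and at most one in each block. If it has size $k$, it has exactly one for each.

If it contains $(o_i,1)$, then $M_3$ excludes $(o_{i+1},0)$, so it contains $(o_{i+1},1)$. Hence all ports of a variable receive the same value, and the set has the stated form. Conversely, every set of that form is independent in all three matroids. ∎

### Affine tests

**Lemma 9.** Let $O$ have one port for each variable. Let $Q$ be a finite set, with an affine function $\varphi_e$ over a field $\mathbb F$ for each $e\in Q$. There is an explicitly $\mathbb F$-represented matroid on $\widehat O\cup Q$ in which, for all $x\in\{0,1\}^D$ and $e\in Q$,
$$H_O(x)+e\text{ is independent}\iff\varphi_e(x)\ne0.$$

*Proof.* Let $u_0,\dots,u_D$ be a basis of $\mathbb F^{D+1}$. Represent $(o,\epsilon)$ by $u_{\lambda(o)}-\epsilon u_0$. If $\varphi_e(x)=c_0+\sum_ic_ix_i$, represent $e$ by $c_0u_0+\sum_ic_iu_i$.

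The vectors of $H_O(x)$ together with $u_0$ form a basis. Modulo the span of $H_O(x)$, the vector of $e$ equals $\varphi_e(x)u_0$. ∎

## 4. Proof of Theorem 1

Put $N=2^L$ and $s=6pL$, so that $D=16s$.

### Step 1: words and affine functions

**Lemma 10.** There are words $x^1,\dots,x^N\in\{0,1\}^D$ and affine functions $\varphi_1,\dots,\varphi_N$ over $\mathbb F_p$ such that:

1. for $j\ne l$, the words $x^j$ and $x^l$ agree in at most $12s$ positions;
2. $\varphi_j(x^j)=1$ for all $j$;
3. there are no disjoint $s$-element sets $J,\Lambda\subseteq[N]$ with $\varphi_l(x^j)\ne0$ for all $j\in J$ and $l\in\Lambda$.

*Proof.* Choose all $x^j\in\{0,1\}^D$ and $v_l\in\mathbb F_p^D$ uniformly and independently. Put $\varphi_l(x)=1+\langle v_l,x-x^l\rangle$. Property 2 holds. By Hoeffding's inequality, property 1 fails with probability at most $N^2e^{-D/8}<1/4$.

Fix disjoint $s$-element sets $J$ and $\Lambda$. A subspace of $\mathbb F_p^D$ of dimension at most $s$ contains at most $2^s$ zero-one vectors, because its projection to some $s$ coordinates is injective. Reveal the words indexed by $J$ one at a time. Each lies in the span of the previous ones with conditional probability at most $2^{s-D}=2^{-15s}$. So these words have rank at most $s/2$ with probability at most $2^s2^{-15s^2/2}$.

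Now condition on all the words, and suppose that those indexed by $J$ have rank at least $s/2+1$. For each $l\in\Lambda$, at least $s/2$ of the vectors $x^j-x^l$ with $j\in J$ are linearly independent. The corresponding values $\varphi_l(x^j)$ are independent and uniform. Different $l$ use independent vectors $v_l$. So all the values are nonzero with probability at most
$$(1-1/p)^{s^2/2}\le e^{-3Ls}.$$

There are at most $2^{2Ls}$ pairs $(J,\Lambda)$. Hence property 3 fails with probability at most
$$2^{2Ls}\bigl(2^{s-15s^2/2}+e^{-3Ls}\bigr)\le2\cdot2^{-s}<1/4.$$
So some choice has all three properties. ∎

### Step 2: selecting one of $N$ points

Let $Q=\{e_1,\dots,e_N\}$, and let $O_{\rm sel}$ have one port for each variable. Define
$$S_j=H_{O_{\rm sel}}(x^j)\cup\{e_l:l\ne j,\ \varphi_l(x^j)\ne0\}.$$

We apply Lemma 7 on $\widehat O_{\rm sel}\cup Q$ with $\sigma=13s$, $t=s$ and $R=D+1=16s+1$. Clearly $R\ge\sigma+2t$. To check the other hypothesis, let $|Y|\ge13s$.

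- If $Y$ contains at least $s$ elements of $Q$, then $\tau(Y)<s$ by property 3. The two index sets involved are disjoint because $e_j\notin S_j$.
- Otherwise $Y$ contains more than $12s$ elements of $\widehat O_{\rm sel}$, so $\tau(Y)\le1$ by property 1.

Let $\Sigma$ be the resulting matroid.

**Lemma 11.** For $j,l\in[N]$, we have $l=j$ if and only if both $\varphi_l(x^j)\ne0$ and $H_{O_{\rm sel}}(x^j)+e_l$ is independent in $\Sigma$.

*Proof.* Let $I=H_{O_{\rm sel}}(x^j)+e_l$, so $|I|=R$. If $l\ne j$ and $\varphi_l(x^j)\ne0$, then $I\subseteq S_j$, and $I$ is overfull.

Let $l=j$. Then $\varphi_j(x^j)=1$. Consider $Y\subseteq I$ with $|Y|\ge13s$. It has at least $13s-1>12s$ elements of $H_{O_{\rm sel}}(x^j)$, so it lies in no $S_{j'}$ with $j'\ne j$.

If $Y\ne I$, this gives $|Y|+\tau(Y)\le(R-1)+1$. If $Y=I$, then $\tau(Y)=0$, because $e_j\notin S_j$. So $I$ has no overfull subset. ∎

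*Remark.* Put $\Sigma$ and the matroid of Lemma 9 on the same ports. Give weight 1 to $Q$ and weight 0 to all other elements. By Lemma 11, every joint $(D+1)$-representative set in the sense of [2] contains all of $Q$. Such sets therefore need exponential size already for two matroids.

### Step 3: hiding the selected point

We hide $j$ in a paving matroid on a grid. This device goes back to Lovász and to Jensen and Korte, and was used for three matroids in [6].

Let $O_{\rm hid}$ have two ports for each variable, and let $\Gamma=[D]\times[D]$. For a permutation $\pi$ of $[D]$ and $x\in\{0,1\}^D$, put
$$\Gamma_\pi=\{(i,\pi(i)):i\in[D]\},\qquad T(x,\pi)=H_{O_{\rm hid}}(x)\cup\Gamma_\pi.$$

These sets have size $3D$, and any two of them share at most $3D-2$ elements. By the standard construction of sparse paving matroids, every subfamily of them defines a matroid on $\widehat O_{\rm hid}\cup\Gamma$. Its dependent sets are the members of the subfamily and the sets of size greater than $3D$.

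Let $\Pi_0$ be the matroid of the whole family. Let $\Pi_{j,\pi}$ be the matroid of the family with $T(x^j,\pi)$ removed. These two matroids differ on exactly one set.

Let $O_{\rm aff}$ have one new port for each variable. Apply Lemma 8 with the following data:

- $O_1=O_{\rm sel}\cup O_{\rm hid}$ and $O_2=O_{\rm aff}$.
- $P=Q\cup\Gamma$. The blocks are $Q$ and the $D$ rows of $\Gamma$.
- $G_1=\Sigma\oplus\Pi$, where $\Pi$ is $\Pi_0$ or some $\Pi_{j,\pi}$.
- $G_2$ is the direct sum of the matroid of Lemma 9 for $\varphi_1,\dots,\varphi_N$ and the partition matroid whose classes are the columns of $\Gamma$.

The parameter is $k=4D+(D+1)=5D+1$, and the ground set $E$ has $8D+N+D^2\le2^k$ elements. The matroid $M_2$ is $\mathbb F_p$-representable, and only $M_1$ depends on $\Pi$.

By Lemma 8 and the column constraints, every solution has the form $H_{O_1\cup O_2}(x)\cup\Gamma_\rho\cup\{e_l\}$, with $\rho$ a permutation and $T(x,\rho)$ independent in $\Pi$. For $\Pi=\Pi_{j,\pi}$, this forces $x=x^j$ and $\rho=\pi$. Lemma 11 then shows that **there is exactly one solution, and it contains $e_j$.**

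### Step 4: more than three matroids

Let $C_1,\dots,C_k$ be the classes of $M_3$. Let $E^*$ be the disjoint union of the Cartesian powers $C_1^g,\dots,C_k^g$. Then $|E^*|\le|E|^g\le2^{gk}$.

For $i\in[g]$, let $\mathrm{pr}_i\colon E^*\to E$ be the $i$-th projection. The *pullback* along $\mathrm{pr}_i$ of a matroid on $E$ declares a set independent if $\mathrm{pr}_i$ is injective on it and its image is independent. This is a matroid, obtained by replacing elements with parallel copies.

For $\theta=((j_1,\pi_1),\dots,(j_g,\pi_g))$, the instance $I_\theta$ on $E^*$ consists of:

- for each $i\in[g]$, the pullbacks along $\mathrm{pr}_i$ of $M_2$ and of the matroid $M_1$ built from $\Pi_{j_i,\pi_i}$;
- the partition matroid with classes $C_1^g,\dots,C_k^g$, taken twice if $d$ is even.

These are $d$ matroids. For $d=3$ this is the instance of Step 3. Define $I_0$ in the same way, using $\Pi_0$ in every coordinate. Our family consists of $I_0$ and all the $I_\theta$.

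A solution of $I_\theta$ is a choice of one element from each $C_u^g$ whose $i$-th projection solves the $i$-th instance of Step 3, for every $i$. So $I_\theta$ has a unique solution, and it contains $(e_{j_1},\dots,e_{j_g})$.

### Step 5: counting queries

Fix the algorithm's random choices, run it on $I_0$, and let $W_0$ be its output. Choose $\theta$ uniformly at random.

A query $X$ of this run gets a different answer on $I_\theta$ only if it is addressed to the $i$-th pullback of $M_1$, for some $i$, and
$$\mathrm{pr}_i(X)\cap(\widehat O_{\rm hid}\cup\Gamma)=T(x^{j_i},\pi_i).$$
For each query, this has probability at most $1/(N\cdot D!)$.

If no answer changes, the algorithm also outputs $W_0$ on $I_\theta$. It then succeeds only if $(e_{j_1},\dots,e_{j_g})\in W_0$. Its success probability is therefore at most
$$\frac{D!/4}{N\cdot D!}+\frac{|W_0|}{N^g}\le\frac12.$$
Averaging over the algorithm's random choices gives some $\theta$ on which it succeeds with probability at most $1/2$. ∎

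## 5. Proof of Theorem 2

Suppose that $\mathcal C$ contains all $\mathbb F_q$-representable matroids, and let $p$ be the characteristic of $\mathbb F_q$. Then $\mathcal C$ contains the matroids $M_2$ and $M_3$ from the three-matroid case of Theorem 1. Repeating $M_3$ as often as needed proves part 1.

For part 2 we use the following consequence of a theorem of Geelen and Nelson [7, Theorem 1.1].

> Let $a\ge1$, and let $\mathcal C$ be a minor-closed class. Then at least one of the following holds: (i) there is an integer $c$ such that every $M\in\mathcal C$ of positive rank is covered by at most $r(M)^c$ sets of rank at most $a$; (ii) $\mathcal C$ contains all $\mathbb F_q$-representable matroids for some prime power $q$; (iii) $\mathcal C$ contains all uniform matroids of rank $a+1$.

Our class omits some uniform matroid. Being minor-closed, it omits one of rank $a+1$ for some $a\ge1$. So in the situation of part 2, alternative (i) holds. Applying it to restrictions shows that every member of $\mathcal C$ is $(a,c)$-thin. Proposition 5 gives the kernel. ∎

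## 6. Proof of Theorem 3

We use a special case of the complementary witness lemma of Dell and van Melkebeek [8], which builds on work of Fortnow and Santhanam.

> Let $t(s)\ge1$ be polynomially bounded. Suppose a polynomial-time algorithm maps any $t(s)$ instances of 3-SAT, each of length at most $s$, to a string of length $O(t(s))$ that lies in a fixed language exactly when some instance is satisfiable. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

### Systems of constraints

A *constraint* on $x\in\{0,1\}^D$ is a list of pairs $(\varphi,\psi)$, where $\varphi$ is affine over $\mathbb F_p$ and $\psi$ is affine over $\mathbb F_q$. It is satisfied if some pair has $\varphi(x)\ne0$ and $\psi(x)\ne0$. A Boolean clause is a constraint: list $(\ell,1)$ for each of its literals $\ell$, written as $x_i$ or $1-x_i$.

Satisfiability of $b$ constraints on $D$ variables reduces in polynomial time to the problem of Theorem 3, as follows. For each constraint, create a block with one element per pair. Also create one port per variable in $O_1$ and one port per variable in $O_2$. Let $G_1$ be the direct sum, over the constraints, of the matroids of Lemma 9 for the functions $\varphi$. Define $G_2$ likewise from the functions $\psi$. Lemma 8 gives an equivalent instance with
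$$k=b(2D+1).\tag{1}$$
The lengths of the lists do not affect $k$.

### Testing equality in two characteristics

The next lemma is the classical construction of Frankl and Wilson [9], in the two-prime form of [10, 11].

**Lemma 12.** For every $v\in\{0,1\}^m$ there are multilinear polynomials $f_v$ over $\mathbb F_p$ and $g_v$ over $\mathbb F_q$, of degree at most $\Delta=\lfloor\max(p,q)\sqrt m\rfloor$, such that for all $u\in\{0,1\}^m$,
$$f_v(u)\ne0\text{ and }g_v(u)\ne0\iff u=v.$$

*Proof.* Let $p^\alpha$ and $q^\beta$ be the least powers of $p$ and $q$ exceeding $\sqrt m$. The Hamming distance $\delta$ between $u$ and $v$ is at most $m<p^\alpha q^\beta$. So $\delta=0$ exactly when both powers divide $\delta$.

By Lucas's theorem, $\binom{\delta}{p^i}\bmod p$ is the $i$-th base-$p$ digit of $\delta$. Hence
$$f_v(u)=\prod_{i=0}^{\alpha-1}\left(1-\binom{\delta}{p^i}^{p-1}\right)$$
is nonzero in $\mathbb F_p$ exactly when $p^\alpha$ divides $\delta$.

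The binomial coefficient is the elementary symmetric polynomial of degree $p^i$ in the mismatch indicators, each of which is $u_j$ or $1-u_j$. So $f_v$ has degree at most $p^\alpha-1\le\Delta$. Make it multilinear using $u_j^2=u_j$, and define $g_v$ in the same way. ∎

### The composition

Fix a positive integer $\gamma$, and take $t=s^\gamma$ instances of 3-SAT of length at most $s$. Append a string $10\cdots0$ to each to obtain strings $y^1,\dots,y^t$ of length $s+1$. Let $m=\lceil\log_2t\rceil+1$, and choose distinct labels $u^1,\dots,u^t\in\{0,1\}^{m-1}$.

Build a system with variables $u\in\{0,1\}^{m-1}$ and $y\in\{0,1\}^{s+1}$, and the following parts.

1. Add $s^{O(1)}$ variables and clauses that can be satisfied exactly when $y$ is a padded satisfiable formula. These come from the usual encoding of a verification circuit.
2. For each position $i$, add a variable for each multilinear monomial of degree between 2 and $\Delta$ in the $m$ variables $(u,y_i)$. Three clauses define it as the conjunction of a smaller monomial and one variable.
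3. For each position $i$, add one constraint listing the pairs $(f_v,g_v)$ for $v=(u^l,y^l_i)$, $l\in[t]$. These polynomials are affine in $u$, $y_i$ and the variables of part 2.

By Lemma 12, the constraints of part 3 hold exactly when $(u,y)=(u^l,y^l)$ for some $l$. So the system is satisfiable exactly when some input is.

For fixed $\gamma$, the number of monomials per position is at most
$$(m+1)^\Delta=2^{O(\sqrt{\log s}\,\log\log s)}=s^{o(1)}.$$
The construction takes polynomial time, since $2^m=O(t)$. The system has $O(s^\kappa)$ variables and constraints, for an integer $\kappa$ **independent of $\gamma$**. By (1), $k=O(s^{2\kappa})$.

Suppose there were a compression to $O(k^c)$ bits, with $c$ a positive integer. Choosing $\gamma=2\kappa c$ gives outputs of length $O(t)$. Hence $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

## 7. Proof of Theorem 4

We use the sample-then-greedy scheme of [3] with a new sampling distribution. First delete all loops.

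A laminar matroid is given by a laminar family of sets $A$ with capacities $c(A)$. A set $I$ is independent if $|I\cap A|\le c(A)$ for every $A$ in the family.

**Lemma 13.** For a loopless laminar matroid, one can sample a set $S\subseteq E$ in polynomial time with the following property. For every independent set $X+e$ of size at most $k$ with $e\notin X$,
$$\Pr[e\in S\text{ and }S\cap\mathrm{cl}(X)=\emptyset]\ge k^{-2}.$$

*Proof.* Add the capacity constraint $k$ on $E$ and the constraint 1 on every singleton. Then lower each capacity to the minimum over its supersets in the family. The independent sets of size at most $k$ do not change. The family is now a tree with root $E$, with positive capacities that do not decrease towards the root.

Mark each non-root node $A$ independently with probability $c(A)/c(A^+)$, where $A^+$ is its parent. Let $S$ consist of the elements for which every non-root node containing them is marked.

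Let $\{e\}=A_0\subset\dots\subset A_m=E$ be the nodes containing $e$. The marking probabilities telescope, so $\Pr[e\in S]=1/c(E)\ge1/k$.

Put $n_i=|X\cap A_i|$. Then $n_0=0$ and $c(A_i)\ge n_i+1$. Call a node $T$ *tight* if $|X\cap T|=c(T)$. The maximal tight nodes are disjoint, cover $\mathrm{cl}(X)$, and do not contain $e$. So each lies in $A_i\setminus A_{i-1}$ for some $i\ge1$, which we call its *level*. Those of level $i$ have total capacity at most $n_i-n_{i-1}$.

A maximal tight node $T$ of level $i$ can meet $S$ only if its path up to $A_i$, excluding $A_i$, is fully marked. This has probability $c(T)/c(A_i)$. So the probability that no such path of level $i$ is fully marked is at least
$$1-\frac{n_i-n_{i-1}}{n_i+1}=\frac{n_{i-1}+1}{n_i+1}.$$

These events for different levels, and the event $e\in S$, depend on disjoint sets of marks. They all hold with probability at least
$$\frac1k\prod_{i=1}^m\frac{n_{i-1}+1}{n_i+1}=\frac1{k(|X|+1)}\ge\frac1{k^2}.\qquad∎$$

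To build the kernel, run $3k^{2d-1}$ independent rounds. In each round, intersect independent samples for $M_2,\dots,M_d$. Scan the intersection by non-increasing weight, greedily choose an $M_1$-independent set of size at most $k$, and add it to $W$. Then $|W|\le3k^{2d}$.

Fix a feasible set $B$ and $e\in B$. With probability at least $k^{-2(d-1)}$, a round's intersection contains $e$ and avoids $\mathrm{cl}_i(B-e)$ for all $i\ge2$. In that case, the chosen elements of weight at least $w(e)$ either span $e$ in $M_1$ or number $k$. So one of them lies outside $\mathrm{cl}_1(B-e)$ and can replace $e$.

Start from a fixed optimum and replace its elements one at a time, using fresh rounds for each. The expected number of rounds needed is at most $k^{2d-1}$. By Markov's inequality, $W$ contains an optimum with probability at least $2/3$. ∎

## 8. What remains open

For fixed $d$, the kernel size is now determined up to the constant in the exponent. As a function of $d$, the exponent lies between $\Omega(dk)$ and $O(dk\log d)$. Theorem 2 does not classify minor-closed classes that contain all uniform matroids, such as gammoids.
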